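\documentclass{amsart}
\usepackage[letterpaper, margin=1.4in]{geometry}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tcX}{\widetilde{\mathcal{X}}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tOmega}{\widetilde{\Omega}}
\newcommand{\tPi}{\widetilde{\Pi}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hOmega}{\widehat{\Omega}}
\newcommand{\hGamma}{\widehat{\Gamma}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\disk}{\mathrm{disk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
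\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title{Open/Closed Correspondence for Compact Calabi-Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the open/closed correspondence of Mayr and Lerche-Mayr for the quintic 3-fold $X$ relative to its real locus $L$. We construct a compact Calabi-Yau 4-orbifold $\widetilde{\mathcal X}$, fibered in quintics, and prove that the disk invariants of $(X,L)$ equal genus-zero closed Gromov-Witten invariants of $\widetilde{\mathcal X}$. The Gamma-integral structure of $\widetilde{\mathcal X}$ produces Walcher's domain wall tensions, including their classical terms. It recovers the integral variation of mixed Hodge structures of the mirror quintic relative to the Deligne conics. The extended Picard-Fuchs equation of the real quintic turns out to be the ordinary Picard-Fuchs equation of a family of Calabi-Yau 4-folds, the Hori-Vafa mirror of $\widetilde{\mathcal X}$ in the limit of large base. Finally, we prove a B-model correspondence over $\mathbb Z$ for every Calabi-Yau manifold relative to a smooth subvariety of any codimension.
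\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Open/closed correspondence beyond toric geometry}
Mayr \cite{Mayr} and Lerche-Mayr \cite{LM} predicted that a Calabi-Yau 3-fold with a D-brane can be traded for a Calabi-Yau 4-fold without branes. For toric 3-folds and Aganagic-Vafa branes this is now a theorem. Liu and Yu \cite{LY21,LY22} identified the disk invariants of the 3-fold with closed invariants of a toric 4-fold. Yu \cite{Yu} then matched the Picard-Fuchs systems, periods and mixed Hodge structures of the two mirrors. The varieties in these works are all non-compact.

The basic compact example is the Fermat quintic $X\subset\bP^4$ with its real locus $L\cong\bR\bP^3$. Its disk invariants
$$
N_1^{\disk}=30,\qquad N_3^{\disk}=\tfrac{4600}{3},\qquad \dots
$$
were defined by Solomon \cite{Solomon}, predicted by Walcher \cite{Walcher07}, and computed by Pandharipande-Solomon-Walcher \cite{PSW}. They are governed by the \emph{extended Picard-Fuchs equation}
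\begin{equation}\label{eqn:ePF}
(2\theta-1)\cL\,\varpi=0,\qquad \cL:=\theta^4-5q\prod_{j=1}^4(5\theta+j),\qquad \theta:=q\frac{d}{dq}.
\end{equation}
Morrison-Walcher \cite{MW} realized its solutions as periods of the mirror quintic $X_q^\vee$ relative to a union $C_q$ of two curves, the Deligne conics.

In this example the 4-fold has been missing. Aleshkin-Liu \cite{AL} remark that \eqref{eqn:ePF} is not the Picard-Fuchs equation of a Calabi-Yau variety; see also \cite[Section 1.5.1]{Yu}. For the closed side they use instead a gauged linear sigma model with singular critical locus.

In this paper we construct the 4-fold and prove the correspondence on both sides of mirror symmetry. The construction rests on the observation that $\bR\bP^3$ is the vanishing cycle of a degeneration of quintics whose total space has an orbifold point. The twisted sector at that point plays the role of the open string sector.

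\subsection{Disk invariants and closed invariants}
Let
$$
\tcX\subset\bP(1,1,1,1,1,2)\times\bP^1
$$
be a general complete intersection of bidegrees $(5,0)$ and $(2,2)$. It is a compact Calabi-Yau 4-orbifold, and its general fiber over $\bP^1$ is a smooth quintic. It has two orbifold points $p_\pm$, each modeled on $[\bC^4/\pm1]$. For odd $d>0$, let $\tN_{d/2}$ be the virtual number of rational curves in $\tcX$ of bidegree $(d/2,0)$ with one twisted marked point at $p_+$.

\begin{theorem}[See Theorem \ref{thm:GW}]\label{thm:IntroGW}
For every odd $d>0$ we have $N_d^{\disk}=\tN_{d/2}$.
\end{theorem}

We compute the closed invariants for a class of 4-orbifolds that contains $\tcX$ (Proposition \ref{prop:Closed}). It includes examples where the vanishing cycle is a lens space of order $3$ or $5$.

\subsection{Integral structures and Hodge-theoretic open mirror symmetry}
Walcher's formula for the domain wall tensions contains, besides the disk invariants, the classical terms $\frac t2\pm\frac14$, where $t$ is the complexified K\"ahler parameter. He obtained them from physical arguments and from consistency with monodromy. On the closed side they follow from Riemann-Roch.

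Let $Z(E)$ be the central charge of $E\in K(\tcX)$ for Iritani's Gamma-integral structure \cite{Iritani09}. We use it for $E$ supported on fibers, in the limit where the base $\bP^1$ is large. Let $\ell\cong\bP(1,2)$ be a curve of bidegree $(\frac12,0)$ through $p_+$. Let $K^{\op}\subset K(\tcX)$ be generated by the sheaves on a smooth quintic fiber and the line bundles on $\ell$. Write $\varpi_0$ for the fundamental period of the holomorphic 3-form $\Omega_q$ of $X^\vee_q$.

\begin{theorem}[See Proposition \ref{prop:Tension}, Theorem \ref{thm:Lattice}]\label{thm:IntroLattice}
The central charges of $\cO_\ell(-2)[1]$ and $\cO_\ell(-1)[1]$ are
$$
\frac t2\pm\Bigg(\frac14-\frac1{2\pi^2}\sum_{d\text{ odd}}N_d^{\disk}e^{\pi\ii dt}\Bigg).
$$
Under the mirror map there is an equality of lattices
$$
\varpi_0\cdot Z(K^{\op})=\left\{\int_\Gamma\Omega_q:\Gamma\in H_3(X_q^\vee,C_q;\bZ)\right\}.
$$
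\end{theorem}

These two central charges are Walcher's tensions, up to the choice of the square root of $e^{2\pi\ii t}$. The theorem reconstructs the integral variation of mixed Hodge structures (VMHS) on $H^3(X_q^\vee,C_q)$ from the Gromov-Witten theory and the $K$-theory of $\tcX$ (Corollary \ref{cor:VMHS}). This is a compact instance of the Hodge-theoretic open mirror symmetry proposed in \cite[Section 1.5.2]{Yu}.

\subsection{Hori-Vafa mirrors and the extended Picard-Fuchs equation}
In the limit of large base, the Hori-Vafa mirror \cite{HV} of $\tcX$ becomes the smooth affine 4-fold
$$
\tcX_q^\vee=\{(u_1,\dots,u_5,v)\in(\bC^*)^6: u_1+\dots+u_5=1,\ u_1\cdots u_5v^2=q,\ v\ne1\},
$$
which carries a nowhere vanishing algebraic 4-form $\tOmega_q$.

\begin{theorem}[See Theorem \ref{thm:PF}]\label{thm:IntroPF}
The periods of $\tOmega_q$ on $\tcX_q^\vee$ and the relative periods of $\Omega_q$ on $(X_q^\vee,C_q)$ span the same $\bQ$-vector space. In particular, the Picard-Fuchs equation of $(\tcX_q^\vee,\tOmega_q)$ is \eqref{eqn:ePF}.
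\end{theorem}

The remark of \cite{AL} quoted above should therefore be read as a statement about compact Calabi-Yau varieties.

\subsection{General Calabi-Yau manifolds and branes}
On the B-side a closed geometry always exists. Here a Calabi-Yau $n$-fold is a smooth variety with a nowhere vanishing algebraic $n$-form.

\begin{theorem}[See Theorem \ref{thm:General}]\label{thm:IntroGeneral}
Let $(X,\Omega)$ be a Calabi-Yau $n$-fold, compact or not, and let $Y\subset X$ be a smooth closed subvariety of pure codimension $c\ge1$. There is a Calabi-Yau $(n+1)$-fold $(\hX,\hOmega)$ with
$$
\left\{\int_\Gamma\Omega:\Gamma\in H_n(X,Y;\bZ)\right\}=\left\{\frac1{2\pi\ii}\int_\gamma\hOmega:\gamma\in H_{n+1}(\hX;\bZ)\right\}.
$$
The equality comes from a morphism of integral mixed Hodge structures, and the construction works in families.
\end{theorem}

\subsection{Related and future works}

\subsubsection{Earlier constructions}
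Alim, Hecht, Jockers, Mayr, Mertens and Soroush \cite{AHJMMS} proposed that the closed dual of a compact 3-fold is fibered over $\bP^1$ by that 3-fold, and that the open theory appears in the limit of large base. We follow this idea. Their 4-folds describe off-shell superpotentials, from which that of the real quintic is obtained by passing to a critical point. In $\tcX$ the disk invariants themselves appear as closed invariants. Farajzadeh Tehrani \cite{FT} studied open invariants of a Lagrangian $\bR\bP^3$ by symplectic cutting.

The 4-fold in Theorem \ref{thm:IntroPF} is an open subset of the total space of the mirror quintic family over the $\sqrt q$-line. Normal functions have been related to the cohomology of such total spaces in \cite{dAMSZ,GKS}.

For a divisor $Y$, a conic bundle over $X$ is known to serve as the closed geometry \cite{AB,AHJMMS,LLY}. A divisor through a given curve usually brings in further periods, and Theorem \ref{thm:IntroGeneral} avoids them. Blowing up the brane was proposed in \cite{GHKK}, where the result is a 3-fold that is not Calabi-Yau.

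\subsubsection{What remains open}
We prove Theorem \ref{thm:IntroGW} by comparing two mirror theorems, not by comparing moduli spaces. We expect it to hold whenever a real locus is the vanishing cycle at a point $[\bC^4/\pm1]$, but we do not prove this. In the lens space examples we make no claim about open invariants. The variety $\hX$ of Theorem \ref{thm:IntroGeneral} is not compact, and for $c>1$ its volume form has a pole of order $c$ along a boundary divisor.

\subsection{Organization of the paper}
Section \ref{sect:Geometry} recalls the open geometry and constructs the closed one. The remaining sections treat the four levels of the correspondence:
\begin{itemize}
\item Section \ref{sect:GW}: Gromov-Witten invariants (Theorem \ref{thm:IntroGW});
\item Section \ref{sect:Integral}: integral structures and VMHS (Theorem \ref{thm:IntroLattice});
\item Section \ref{sect:PF}: the extended Picard-Fuchs equation (Theorem \ref{thm:IntroPF});
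\item Section \ref{sect:General}: general branes (Theorem \ref{thm:IntroGeneral}).
\end{itemize}

\section{Calabi-Yau geometries}\label{sect:Geometry}
In this section we collect the known results on the real quintic that we use, and we construct $\tcX$. Weighted projective spaces are regarded as stacks over $\bC$.

\subsection{3-Dimensional open geometry}
The operator $\cL$ in \eqref{eqn:ePF} is an irreducible hypergeometric operator. It is singular at $0$, $5^{-5}$ and $\infty$, and its exponents at $\infty$ are $\frac15,\frac25,\frac35,\frac45$. We regard multivalued functions of $q$ as germs at a small positive real number, with the principal branches of $\log q$ and $q^{1/2}$. Set
$$
A(\sigma):=\frac{\Gamma(1+5\sigma)}{\Gamma(1+\sigma)^5},\qquad
\varpi_0:=\sum_{n\ge0}A(n)q^n,\qquad
\varpi_1:=\frac1{2\pi\ii}\sum_{n\ge0}\frac{\partial}{\partial\sigma}\big(A(\sigma)q^\sigma\big)\Big|_{\sigma=n}.
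$$
Both $\varpi_0$ and $\varpi_1$ are annihilated by $\cL$. The \emph{mirror map} is $t=\varpi_1/\varpi_0$, and we write $Q^\delta=e^{2\pi\ii\delta t}$. The A-model and B-model \emph{disk functions} are
$$
F(Q):=\sum_{d\text{ odd}}N_d^{\disk}Q^{d/2},\qquad
W(q):=2\sum_{d\text{ odd}}\frac{(5d)!!}{(d!!)^5}q^{d/2},
$$
with sums over positive $d$. The functional equation of $\Gamma$ gives
\begin{equation}\label{eqn:W}
W=\frac{\pi^2}2\sum_{d\text{ odd}}A(d/2)q^{d/2},\qquad \cL W=\frac{15}8q^{1/2}.
\end{equation}

\begin{theorem}[\cite{PSW}]\label{thm:PSW}
Under the mirror map, $F(Q)=W(q)/\varpi_0(q)$.
\end{theorem}

\subsection{The mirror quintic and the Deligne conics}\label{sect:Mirror}
Let
$$
\Pi:=\{u\in(\bC^*)^5:u_1+\dots+u_5=1\},\qquad \eta:=\frac{du_1\wedge\dots\wedge du_4}{u_1\cdots u_5}.
$$
For $q\ne0,5^{-5}$, the mirror quintic $X_q^\vee$ is a smooth projective Calabi-Yau compactification of $X_q^\circ:=\{u\in\Pi:u_1\cdots u_5=q\}$. It has $b_3=4$. Its volume form is normalized by
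$$
d\log(u_1\cdots u_5)\wedge\Omega_q=(2\pi\ii)^{-3}\eta .
$$
Let $\Lambda$ be the group of periods of $\Omega_q$ over $H_3(X_q^\vee;\bZ)$.

For a smooth quintic $X$, let $J_X(z)=1+z^{-1}H\log Q+\cdots$ be its small $J$-function and $\hGamma_X$ its Gamma class. The central charge of $E\in K(X)$ is
$$
Z_X(E):=(2\pi\ii)^{-3}\int_XJ_X(-1)\,\hGamma_X\sum_j(2\pi\ii)^j\ch_j(E).
$$
Closed mirror symmetry for the quintic takes the following integral form.

\begin{theorem}[\cite{CdGP,Givental,Hosono}]\label{thm:ClosedLattice}
The group $\Lambda$ is generated by a $\bC$-basis of the solutions to $\cL\varpi=0$, and $\Lambda=\varpi_0\cdot Z_X(K(X))$. In particular $\varpi_0,\varpi_1\in\Lambda$.
\end{theorem}

The Deligne conics $C_\pm\subset X_q^\vee$ are the closures of the curves
$$
u_1+u_2=u_3+u_4=0,\qquad u_5=1,\qquad u_1u_3=\pm q^{1/2}.
$$
Their union $C_q$ depends only on $q$. Let $\Lambda^{\op}$ be the group of periods of $\Omega_q$ over $H_3(X_q^\vee,C_q;\bZ)$. Both $\Lambda$ and $\Lambda^{\op}$ are preserved by monodromy in $q$.

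\begin{theorem}[\cite{MW}]\label{thm:MW}
The cycle $C_+-C_-$ is homologous to zero. For a 3-chain $\Gamma$ with boundary $\pm(C_+-C_-)$, suitably oriented, the function $\varpi_B:=\int_\Gamma\Omega_q$ satisfies
$$
\cL\varpi_B=\frac{15}{16\pi^2}q^{1/2}.
$$
\end{theorem}

By the exact sequence of the pair, $H_3(X_q^\vee,C_q;\bZ)$ has rank $5$ and
\begin{equation}\label{eqn:LambdaOp}
\Lambda^{\op}=\Lambda\oplus\bZ\varpi_B .
\end{equation}

\subsection{4-Dimensional closed geometry}\label{sect:Closed}
Let $x_1,\dots,x_5,y$ be coordinates on $\bP(1^5,2)$, where $y$ has weight $2$. Let $p=[0:\dots:0:1]$ be the orbifold point, and let $\lambda\in\bP^1$. We define $\tcX$ by
\begin{equation}\label{eqn:Fourfold}
y^2G_1(x)+yG_3(x)+G_5(x)=0,\qquad P(\lambda)\,y=R(x,\lambda).
\end{equation}
Here $G_j$ is a form of degree $j$, $P$ is a binary quadratic form, and $R$ has bidegree $(2,2)$. All of them are general. Let $\lambda_\pm$ be the roots of $P$ and put $p_\pm:=(p,\lambda_\pm)$.

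\begin{lemma}\label{lem:Geometry}
The stack $\tcX$ is a smooth proper 4-dimensional Deligne-Mumford stack with trivial canonical bundle. Its only points with non-trivial stabilizer are $p_\pm$, where $\mu_2$ acts on the tangent space by $-1$. Its general fiber over $\bP^1$ is a smooth quintic 3-fold.
\end{lemma}

\begin{proof}
The linear system $|\cO(5)|$ on $\bP(1^5,2)$ has $p$ as its only base point. In the chart $y=1$ the first equation has linear part $G_1\ne0$. By Bertini's theorem it defines a smooth substack $\cY$. The system $|\cO(2,2)|$ is free, so $\tcX\subset\cY\times\bP^1$ is smooth. Its canonical bundle is trivial because $(5,0)+(2,2)=(7,2)$.

The orbifold points of $\tcX$ are its intersections with $\{p\}\times\bP^1$, namely $p_\pm$. Since $\lambda_\pm$ are simple roots, the tangent space at $p_\pm$ is $\{G_1=0\}\subset\bC^5$, on which $\mu_2$ acts by $-1$. Finally, if $P(\lambda)\ne0$, the second equation eliminates $y$ and the first becomes a quintic in $x$.
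\end{proof}

Let $\xi\in\bC^5\setminus\{0\}$ be a solution to
\begin{equation}\label{eqn:Lines}
G_1(\xi)=G_3(\xi)=G_5(\xi)=R(\xi,\lambda_+)=0 .
\end{equation}
Then $[\alpha:\beta]\mapsto([\alpha\xi:\beta],\lambda_+)$ embeds $\bP(1,2)$ in $\tcX$ as a curve through $p_+$. We fix one such curve $\ell$.

\begin{remark}
The following picture explains the choice of $\tcX$; it is not used in the proofs. Take $G_1=x_5$, $G_3=0$ and $G_5$ real, and consider a fiber with second equation $\epsilon y=\sum x_i^2$ for small $\epsilon>0$. The real locus of this quintic is
$$
\Big\{x\in\bR^5:\sum x_i^2=\epsilon,\ x_5+G_5(x)=0\Big\}\Big/\pm1\ \cong\ \bR\bP^3 .
$$
It shrinks to the orbifold point as $\epsilon\to0$. A disk with boundary on it then closes up to a sphere with one orbifold point.
\end{remark}

\subsection{Further closed geometries}\label{sect:Further}
Our computation of closed invariants works in a wider setting. Let $w_1,\dots,w_{l+4}$, $a_1,\dots,a_l$ and $k$ be positive integers with $\sum a_i=\sum w_j$.

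\begin{assumption}\label{assump}
The stack $\tcX\subset\bP(w_1,\dots,w_{l+4},k)\times\bP^1$ is a general complete intersection of bidegrees $(a_1,0),\dots,(a_l,0),(k,2)$. It is smooth and has finitely many points with non-trivial stabilizer. Every non-trivial element of a stabilizer has age $2$.
\end{assumption}

The general fiber of $\tcX$ is the Calabi-Yau complete intersection $X\subset\bP(w_1,\dots,w_{l+4})$ of degrees $a_i$.

\begin{example}\label{ex:Table}
Assumption \ref{assump} holds in the following cases. The last column lists the first invariant given by Proposition \ref{prop:Closed}.
$$
\begin{array}{l|c|c|c}
X & k & \text{orbifold points} & \tN_{1/k}\\ \hline
X_5\subset\bP^4 & 2 & \frac12(1,1,1,1) & 30\\
X_{3,3}\subset\bP^5 & 2 & \frac12(1,1,1,1) & 18\\
X_{4,4}\subset\bP(1^4,2^2) & 3 & \frac13(1,1,2,2) & 12\\
X_{6,6}\subset\bP(1^2,2^2,3^2) & 5 & \frac15(2,2,3,3) & 5
\end{array}
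$$
The proof of Lemma \ref{lem:Geometry} carries over to the last three rows. There $a_i=k+1$ is divisible by every $w_j$. So the only base point is the coordinate point of weight $k$, where the two equations have independent linear parts. In the last two rows the other orbifold strata are the curves $\bP(2,2)$ and $\bP(3,3)$. They contain the base locus of $\cO(k)$, and two general equations have no common zero on them.
\end{example}

\section{Hypergeometric functions and Gromov-Witten invariants}\label{sect:GW}
In this section we compute the twisted invariants of $\tcX$ in fiber classes and deduce the A-model correspondence. We work under Assumption \ref{assump} until Section \ref{sect:GWQuintic}.

\subsection{Closed invariants}
Let $H$ and $h$ be the first Chern classes of $\cO(1,0)$ and $\cO(0,1)$. The stabilizer of an orbifold point $p$ is a group $\mu_{m(p)}\subset\bC^*$. For $\delta\in\frac1{m(p)}\bZ\setminus\bZ$, let $\one_{p,\delta}$ be the unit of the twisted sector at $p$ indexed by $e^{2\pi\ii\delta}$. Its dual for the orbifold Poincar\'e pairing is $m(p)\one_{p,-\delta}$. For $\delta\in\bQ\setminus\bZ$, let $\one_\delta$ be the sum of the classes $\one_{p,\delta}$ that are defined. For $\delta\in\bZ$, set $\one_\delta=1$. The classes $H$ and $h$ annihilate the twisted sectors.

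Consider the moduli stack of one-pointed genus-zero twisted stable maps $f$ to $\tcX$ of bidegree $(\delta,0)$, as in \cite{AGV}, with $\delta\notin\bZ$. The age of $f^*\cO(1,0)$ at the marked point is congruent to $\delta$ modulo $\bZ$. Hence the marked point maps to one of the finitely many orbifold points, in the sector determined by $\delta$. The virtual dimension is $(4-3)+1-2=0$. We write
$$
\tN_\delta(p):=\langle\one_{p,\delta}\rangle_{0,1,(\delta,0)}\in\bQ
$$
for the virtual degree of the part where the marked point maps to $p$.

The small $J$-function at $\tau=H\log Q+h\log Q'$ is
$$
J(z)=e^{\tau/z}\Bigg(1+\sum_{(\delta,e)\ne0}\sum_\alpha Q^\delta Q'^e\Big\langle\frac{\phi_\alpha}{z(z-\psi)}\Big\rangle_{0,1,(\delta,e)}\phi^\alpha\Bigg),
$$
where $\{\phi_\alpha\}$ and $\{\phi^\alpha\}$ are dual bases of the Chen-Ruan cohomology. Modulo the ideal generated by $h$, it is a power series in $Q'$. Let $\overline J$ denote the constant term of this series. The ideal lies in the untwisted sector, so the twisted part of $\overline J$ is
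\begin{equation}\label{eqn:JTwisted}
z^{-2}\sum_p\sum_{\delta}m(p)\,\tN_\delta(p)\,Q^\delta\,\one_{p,-\delta}.
\end{equation}

\subsection{The $I$-function}
For a divisor class $D$ and $b\in\bQ_{\ge0}$, put
$$
[D]_b:=\prod_{0<c\le b,\ b-c\in\bZ}(D+cz),\qquad [b]!:=\prod_{0<c\le b,\ b-c\in\bZ}c .
$$
The small $I$-function of $\tcX$ is
$$
I(z)=q^{H/z}q'^{h/z}\sum_{\delta\in\bQ_{\ge0},\,e\in\bZ_{\ge0}}q^\delta q'^e\,
\frac{[kH+2h]_{k\delta+2e}\prod_i[a_iH]_{a_i\delta}}{[h]_e^2\,[kH]_{k\delta}\prod_j[w_jH]_{w_j\delta}}\,\one_{-\delta}.
$$
The bundles $\cO(a_i,0)$ need not be convex, so the usual quantum Lefschetz theorem does not apply. We use Wang's mirror theorem for smooth complete intersections in proper toric Deligne-Mumford stacks, which needs no convexity; see also Zhou \cite{Zhou}. It specializes as follows.

\begin{theorem}[\cite{Wang}]\label{thm:Wang}
Suppose that $I=I_0+z^{-1}I_1+O(z^{-2})$, where $I_0$ is a scalar and $I_1$ lies in the span of $H$ and $h$. Then $J=I/I_0$ under $\tau=I_1/I_0$.
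\end{theorem}

The $I$-function of the fiber $X$ is
$$
I_X(z):=q^{H/z}\sum_{n\in\bZ_{\ge0}}q^n\frac{\prod_i[a_iH]_{a_in}}{\prod_j[w_jH]_{w_jn}}=\varpi_0+2\pi\ii\,\varpi_1\frac Hz+O(z^{-2}).
$$
This defines $\varpi_0$, $\varpi_1$ and the mirror map $Q=e^{2\pi\ii\varpi_1/\varpi_0}$ of $X$. For the quintic they agree with those of Section \ref{sect:Geometry}, and $J_X=I_X/\varpi_0$ by \cite{Givental}.

\begin{proposition}\label{prop:Closed}
Under the mirror map of $X$, the untwisted part of $\overline J$ is $I_X/\varpi_0$. For every orbifold point $p$,
$$
\sum_\delta\tN_\delta(p)\,Q^\delta=\frac1{m(p)\,\varpi_0}\sum_\delta\frac{\prod_i[a_i\delta]!}{\prod_j[w_j\delta]!}\,q^\delta ,
$$
where both sums run over the positive $\delta\in\frac1{m(p)}\bZ\setminus\bZ$.
\end{proposition}

\begin{proof}
The terms of $I$ with $\delta\in\bZ$ are homogeneous of degree $0$ in $H,h,z$. A non-zero term with $\delta\notin\bZ$ is a multiple of $z^N\one_{-\delta}$, where
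$$
N=\sum_i\lceil a_i\delta\rceil-\sum_j\lceil w_j\delta\rceil=\sum_i\{-a_i\delta\}-\sum_j\{-w_j\delta\}
$$
and $\{\cdot\}$ is the fractional part. By the Euler and normal bundle sequences, $-N$ is the age of the sector. So $N=-2$, and Theorem \ref{thm:Wang} applies.

In the resulting change of variables, $Q'/q'$ is a power series with constant term $1$. Setting $Q'=0$ is therefore the same as setting $q'=0$. Now put $q'=0$ and work modulo $h$. The factor $[kH+2h]_{k\delta}/[kH]_{k\delta}$ becomes $1$, and $I$ reduces to
$$
I_X(z)+z^{-2}\sum_{\delta\notin\bZ}\frac{\prod_i[a_i\delta]!}{\prod_j[w_j\delta]!}\,q^\delta\,\one_{-\delta}.
$$
Hence $I_0$ reduces to $\varpi_0$, and $Q$ to the mirror map of $X$. Dividing by $\varpi_0$ and comparing with \eqref{eqn:JTwisted} gives both statements.
\end{proof}

\subsection{Open/closed correspondence of invariants}\label{sect:GWQuintic}
From here to the end of Section \ref{sect:PF}, $\tcX$ is the 4-orbifold \eqref{eqn:Fourfold}.

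\begin{theorem}\label{thm:GW}
For every odd $d>0$ we have $N_d^{\disk}=\tN_{d/2}(p_+)=\tN_{d/2}(p_-)$.
\end{theorem}

\begin{proof}
For odd $b>0$ we have $[b/2]!=2^{-(b+1)/2}\,b!!$. Thus
$$
\frac{[5d/2]!}{([d/2]!)^5}=4\,\frac{(5d)!!}{(d!!)^5}.
$$
Since $m(p_\pm)=2$, Proposition \ref{prop:Closed} gives $\sum_d\tN_{d/2}(p_\pm)Q^{d/2}=W/\varpi_0$. This equals $F(Q)$ by Theorem \ref{thm:PSW}.
\end{proof}

\begin{example}
The stable maps of bidegree $(\frac12,0)$ through $p_+$ are the curves $\ell$ of Section \ref{sect:Closed}. They have no automorphisms, and by \eqref{eqn:Lines} there are $1\cdot3\cdot5\cdot2=30$ of them. This confirms $\tN_{1/2}=N_1^{\disk}$ directly, and with it the normalization of the twisted sector.
\end{example}

Writing $\one_\pm:=\one_{p_\pm,1/2}$, we have shown that
\begin{equation}\label{eqn:JBar}
\overline J(z)=\frac{I_X(z)}{\varpi_0}+\frac{2F(Q)}{z^2}(\one_++\one_-).
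\end{equation}

\section{Integral structures and variations of mixed Hodge structures}\label{sect:Integral}
In this section we compute central charges on $\tcX$ and match them with the integral relative periods of the mirror quintic.

\subsection{Central charges}
For $E\in K(\tcX)$, let $\ch(E)$ be its Chern character in the untwisted sector. Let $\tr_\pm(E)$ be the trace of $-1\in\mu_2$ on the derived fiber of $E$ at $p_\pm$. The Gamma class of $\tcX$ has an untwisted component $\hGamma$, and its component at $p_\pm$ is $\Gamma(\frac12)^4=\pi^2$. Iritani's central charge \cite{Iritani09} of $E$ is the orbifold Poincar\'e pairing
\begin{equation}\label{eqn:Z}
(2\pi\ii)^{-4}\Big(J(-1),\ \hGamma\sum_j(2\pi\ii)^j\ch_j(E)+\pi^2\sum_\pm\tr_\pm(E)\one_\pm\Big).
\end{equation}
If $E$ is supported on fibers of $\tcX\to\bP^1$, then $h\cdot\ch(E)=0$, so \eqref{eqn:Z} is a power series in $Q'$. We define $Z(E)$ to be its value at $Q'=0$. It is obtained by replacing $J$ with $\overline J$ in \eqref{eqn:Z}.

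\begin{proposition}\label{prop:Tension}
Let $i:X\to\tcX$ be the inclusion of a smooth quintic fiber. Then $Z(i_*E)=Z_X(E)$ for all $E\in K(X)$. For every $j\in\bZ$,
$$
Z(\cO_\ell(j))=-\frac t2+\frac{2j+3}4+(-1)^j\frac{F(Q)}{2\pi^2}.
$$
\end{proposition}

\begin{proof}
The fiber $X$ avoids $p_\pm$ and has trivial normal bundle. So $\tr_\pm(i_*E)=0$, $\ch(i_*E)=i_*\ch(E)$ and $i^*\hGamma=\hGamma_X$. The first statement now follows from \eqref{eqn:JBar}.

On $\ell\cong\bP(1,2)$ we have $\deg\cO(1)=\frac12$ and $\deg T_\ell=\frac32$. The normal bundle of $\ell$ therefore has degree $-\frac32$. By Grothendieck-Riemann-Roch for the embedding,
$$
\ch(\cO_\ell(j))=[\ell]+\Big(\frac j2+\frac34\Big)[\mathrm{pt}].
$$
The class $\hGamma$ has no component in $H^2$, because $c_1(\tcX)=0$. The untwisted part of $\overline J(-1)$ is $1-2\pi\ii\,tH+O(H^2)$. Hence the untwisted sector contributes $-\frac t2+\frac{2j+3}4$.

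At $p_+$, the element $-1$ acts by $-1$ on the 3-dimensional normal space of $\ell$, and by $(-1)^j$ on $\cO(j)$. The Koszul resolution gives $\tr_+(\cO_\ell(j))=(-1)^j2^3$, and clearly $\tr_-(\cO_\ell(j))=0$. Since $(\one_+,\one_+)=\frac12$, the twisted sector contributes
$$
\frac1{16\pi^4}\cdot2F\cdot\frac12\cdot\pi^2\cdot8(-1)^j=(-1)^j\frac F{2\pi^2}. \qedhere
$$
\end{proof}

\subsection{Open/closed correspondence of lattices}
Recall that $K^{\op}$ is generated by $i_*K(X)$ and the classes $\cO_\ell(j)$.

\begin{theorem}\label{thm:Lattice}
We have $\varpi_0\cdot Z(K^{\op})=\Lambda^{\op}$.
\end{theorem}

Define
$$
\varpi_A:=-\varpi_0\,Z(\cO_\ell(-1))=\frac{\varpi_1}2-\frac{\varpi_0}4+\frac W{2\pi^2}.
$$
By \eqref{eqn:W} and Theorem \ref{thm:MW}, $\cL\varpi_A=\cL\varpi_B$. We must show that the difference is an \emph{integral} period. Following Walcher \cite{Walcher07}, we use monodromy. Let $M_0$ be analytic continuation around $q=0$. Let $M_1$ be continuation around $q=5^{-5}$, reached along the real axis. Both loops are counterclockwise.

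\begin{lemma}\label{lem:Monodromy}
We have $M_0\varpi_A=\varpi_1-\varpi_A$ and $M_1\varpi_A=\varpi_A$.
\end{lemma}

\begin{proof}
The operator $M_0$ fixes $\varpi_0$, sends $\varpi_1$ to $\varpi_1+\varpi_0$, and sends $W$ to $-W$. This gives the first formula.

For the second, let
$$
\kappa(\sigma):=\frac{\pi}{4\ii\sin^2\pi\sigma}-\frac{\pi}{2\sin2\pi\sigma}.
$$
Sum the residues of $A(\sigma)\kappa(\sigma)q^\sigma$ over $\sigma\in\frac12\bZ_{\ge0}$. The first term of $\kappa$ contributes $\varpi_1/2$. By \eqref{eqn:W}, the second contributes
$$
-\frac14\sum_{m\ge0}(-1)^mA(m/2)q^{m/2}=-\frac{\varpi_0}4+\frac W{2\pi^2}.
$$
So the sum is $\varpi_A$.

On the half plane $\mathrm{Re}\,\sigma\ge-\frac1{10}$, the function $5^{-5\sigma}A(\sigma)$ is holomorphic, and it is bounded by Stirling's formula. Away from its poles, $\kappa(\sigma)=O(e^{-2\pi|\mathrm{Im}\,\sigma|})$. Shifting the contour to the lines $\mathrm{Re}\,\sigma=n+\frac14$ and letting $n\to\infty$, we find for $0<q<5^{-5}$ that
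$$
\varpi_A=-\frac1{2\pi\ii}\int_{-\frac1{10}-\ii\infty}^{-\frac1{10}+\ii\infty}A(\sigma)\kappa(\sigma)q^\sigma\,d\sigma .
$$
The right side is holomorphic on $\bC\setminus\bR_{\le0}$, so it is fixed by $M_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lattice}]
Let $M$ be the composite of $M_0$ and $M_1$, which is the monodromy along a large circle. By Lemma \ref{lem:Monodromy} and Theorem \ref{thm:ClosedLattice},
$$
M\varpi_A\equiv-\varpi_A\pmod\Lambda .
$$
Since $Mq^{1/2}=-q^{1/2}$, the element $M\varpi_B+\varpi_B$ of $\Lambda^{\op}$ is annihilated by $\cL$. By \eqref{eqn:LambdaOp} it lies in $\Lambda$. Thus $\nu:=\varpi_B-\varpi_A$ satisfies $\cL\nu=0$ and $M\nu\equiv-\nu$ modulo $\Lambda$.

On the solutions to $\cL$, the eigenvalues of $M$ are the four primitive fifth roots of unity. Hence
$$
0=(1+M+M^2+M^3+M^4)\nu\equiv\nu-\nu+\nu-\nu+\nu=\nu\pmod\Lambda .
$$
Therefore $\Lambda^{\op}=\Lambda\oplus\bZ\varpi_A$.

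By Proposition \ref{prop:Tension} and Theorem \ref{thm:ClosedLattice}, $\varpi_0Z(i_*K(X))=\Lambda$. Each $\varpi_0Z(\cO_\ell(j))$ is congruent to $\pm\varpi_A$ modulo $\bZ\varpi_0+\bZ\varpi_1\subset\Lambda$. So $\varpi_0Z(K^{\op})=\Lambda\oplus\bZ\varpi_A$ as well.
\end{proof}

\subsection{Hodge-theoretic open mirror symmetry}
Let $\mathsf K:=K^{\op}/\ker Z$. It is identified with a monodromy-invariant lattice of functions, so it defines a local system on a small punctured disk. The central charge $Z$ is a section of the flat bundle $\mathrm{Hom}(\mathsf K,\cO)$. Let $\cW_2$ be the annihilator of $i_*K(X)$ in this bundle. Let $\cW_3=\cF^0$ be the whole bundle, and put
$$
\cF^3:=\langle Z\rangle,\qquad \cF^2:=\langle Z,\partial_tZ\rangle,\qquad \cF^1:=\langle Z,\partial_tZ,\partial_t^2Z\rangle+\cW_2 .
$$
These data involve only the closed Gromov-Witten theory and the $K$-theory of $\tcX$.

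\begin{corollary}\label{cor:VMHS}
The triple $(\mathrm{Hom}(\mathsf K,\bZ),\cW_\bullet,\cF^\bullet)$ is an integral VMHS. Under the mirror map it is isomorphic to $H^3(X_q^\vee,C_q;\bZ)$ modulo torsion, and $Z$ corresponds to $[\Omega_q]/\varpi_0$.
\end{corollary}

\begin{proof}
Modulo torsion, the period map $H_3(X_q^\vee,C_q;\bZ)\to\Lambda^{\op}$ is a surjection of lattices of rank $5$, hence an isomorphism. Theorem \ref{thm:Lattice} then gives an isomorphism of local systems that takes $[\Omega_q]/\varpi_0$ to $Z$.

The weight $2$ part of $H^3(X_q^\vee,C_q)$ is the annihilator of $H_3(X_q^\vee)$, so it corresponds to $\cW_2$. It has rank $1$ and type $(1,1)$. The Hodge bundles $F^3,F^2,F^1$ of $H^3(X_q^\vee,C_q)$ thus have ranks $1,2,4$. By Griffiths transversality they contain $\cF^3,\cF^2,\cF^1$. The latter have the same ranks, because the Wronskian of $\cL$ does not vanish and so $Z,\partial_tZ,\partial_t^2Z$ are independent modulo $\cW_2$.
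\end{proof}

\section{Extended Picard-Fuchs equation and periods}\label{sect:PF}
In this section we realize the relative periods of the mirror quintic as absolute periods of the mirror of $\tcX$.

\subsection{The Hori-Vafa mirror}
The Hori-Vafa mirror of $\tcX$ is the two-parameter family in $(\bC^*)^7$ given by
$$
u_1+\dots+u_5=1,\qquad v+w+\frac{q'}w=1,\qquad u_1\cdots u_5\,v^2=q .
$$
At $q'=0$ we eliminate $w=1-v$ and obtain
$$
\tcX_q^\vee=\{(u,v)\in\Pi\times\bC^*:u_1\cdots u_5v^2=q,\ v\ne1\},\qquad
\tOmega_q:=\frac1{(2\pi\ii)^4}\frac{\eta}{2(1-v)} .
$$
This variety is \'etale over $\Pi$. So it is smooth and $\tOmega_q$ vanishes nowhere.

\begin{theorem}\label{thm:PF}
For small $q\ne0$,
$$
\left\{\int_\gamma\tOmega_q:\gamma\in H_4(\tcX_q^\vee;\bQ)\right\}=\Lambda^{\op}\otimes\bQ .
$$
In particular, the periods of $\tOmega_q$ span the solution space of \eqref{eqn:ePF}.
\end{theorem}

Put $r=q^{1/2}$ and $s=r/v$. Then $\tcX_q^\vee$ is the complement of the divisor $\{s=r\}\cong X_q^\circ$ in the \'etale double cover
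$$
\tPi:=\{(u,s)\in\Pi\times\bC^*:s^2=u_1\cdots u_5\},
$$
which does not depend on $q$. With $\phi:=s/(s-r)$ we have
\begin{equation}\label{eqn:Cauchy}
\tOmega_q=\frac{\phi\,\eta}{2(2\pi\ii)^4}=\frac1{2\pi\ii}\frac{ds}{s-r}\wedge\Omega_{s^2}.
\end{equation}

\subsection{The inhomogeneous equation}

\begin{lemma}\label{lem:Inhom}
In $H^4(\tcX_q^\vee;\bC)$ we have $\cL[\phi\eta]=\frac{45}{16}\,r\,[s\eta]$.
\end{lemma}

\begin{proof}
View $\Pi$ as an open subset of the torus of $\bP^4$, so that $\eta$ is the invariant volume form. Let $\Xi_i$ be the vector field that scales the $i$-th homogeneous coordinate. Then $\Xi_i(u_j)=(\delta_{ij}-u_i)u_j$. Since $\Xi_i$ preserves $\eta$, the form $\Xi_i(g)\eta$ is exact for every regular function $g$ on $\tcX_q^\vee$. Write $g\sim g'$ if $(g-g')\eta$ is exact.

Let $\vartheta:=\frac12s\partial_s$, and let $\psi$ be a rational function of $s$ with poles only at $0,r,\infty$. For $1\le j\le4$,
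$$
\Xi_{j+1}(u_1\cdots u_j\,\psi)=u_1\cdots u_j\,\vartheta\psi-u_1\cdots u_{j+1}\,(5\vartheta+j)\psi .
$$
Applying these four relations in turn gives $u_1\vartheta^4\psi\sim s^2\prod_{j=1}^4(5\vartheta+j)\psi$. By symmetry the same holds with any $u_i$ in place of $u_1$. Summing over $i$ and using $\sum u_i=1$, we obtain
\begin{equation}\label{eqn:Exact}
\cL_s\psi\sim0,\qquad \cL_s:=\vartheta^4-5s^2\prod_{j=1}^4(5\vartheta+j)=\vartheta^4-5\prod_{j=1}^4(5\vartheta-j)\circ s^2 .
\end{equation}

The function $\phi$ depends only on $s/r$, so $\theta\phi=-\vartheta\phi$. Hence $\cL\phi=\vartheta^4\phi-5r^2\prod_{j=1}^4(5\vartheta-j)\phi$. Since $(s^2-r^2)\phi=s^2+rs$,
$$
\cL\phi-\cL_s\phi=5\prod_{j=1}^4(5\vartheta-j)\,(s^2+rs)=120s^2+\frac{45}{16}rs .
$$
Finally $120s^2=-\cL_s(1)$, so the lemma follows from \eqref{eqn:Exact}.
\end{proof}

\subsection{Constructing 4-cycles and matching periods}

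\begin{lemma}\label{lem:Cycles}
The space $H_4(\tPi;\bQ)$ is spanned by:
\begin{itemize}
\item the preimages $T_1,\dots,T_5$ of the tori $\{|u_j|=\epsilon\text{ for all }j\ne i\}\subset\Pi$, for any small $\epsilon>0$;
\item a class $\gamma_0$ that is anti-invariant under $s\mapsto-s$ and satisfies $\int_{\gamma_0}s\eta=\frac43\pi^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The invariant part of $H_4(\tPi;\bQ)$ is $H_4(\Pi;\bQ)$. The variety $\Pi$ is the complement of five hyperplanes in general position in $\bC^4$. So $H^4(\Pi)$ has as a basis the five products of four of the forms $d\log u_j$, and the five tori are dual to it up to scalars.

The anti-invariant part is $H_4(\Pi;\mathbb S)$, where $\mathbb S$ is the rank one local system with monodromy $-1$ around each of the five hyperplanes. Its monodromy around the hyperplane at infinity is also $-1$. As all local monodromies are non-trivial, the homology of $\mathbb S$ agrees with its locally finite homology, and $H_4(\Pi;\mathbb S)$ has a basis given by the bounded chambers \cite{AK}. The only bounded chamber is the simplex $\{u_i>0\}$. Let $\gamma_0$ be its regularization, which has rational coefficients. By Dirichlet's integral,
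$$
\int_{\gamma_0}s\eta=\int_{u_i>0}\frac{du_1\cdots du_4}{\sqrt{u_1\cdots u_5}}=\frac{\Gamma(\frac12)^5}{\Gamma(\frac52)}=\frac43\pi^2. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PF}]
We use the Gysin sequence
$$
H_3(X_q^\circ;\bQ)\longrightarrow H_4(\tcX_q^\vee;\bQ)\longrightarrow H_4(\tPi;\bQ),
$$
whose first map takes the tube over a cycle. Fix a compact representative of $\gamma_0$. The function $|s|$ has a positive lower bound on it, so it lies in $\tcX_q^\vee$ for small $q$. For given $q$, the cycles $T_i$ lie in $\tcX_q^\vee$ once $\epsilon$ is small. By Lemma \ref{lem:Cycles}, $H_4(\tcX_q^\vee;\bQ)$ is spanned by the tubes, the $T_i$ and $\gamma_0$.

By \eqref{eqn:Cauchy}, the period over a tube is a period of $\Omega_q$ on $X_q^\circ\subset X_q^\vee$, so it lies in $\Lambda\otimes\bQ$. These periods do not all vanish, since a non-zero holomorphic form remains non-zero in the cohomology of a dense Zariski open set. They form a monodromy-invariant subspace. As $\cL$ is irreducible, they fill $\Lambda\otimes\bQ$.

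On $T_i$ we have $\phi=O(\epsilon^2)$, while the integral of $|\eta|$ stays bounded. The period over $T_i$ does not depend on $\epsilon$, so it is zero.

On $\gamma_0$ we may expand $\phi=\sum_{m\ge0}(r/s)^m$. Since $\gamma_0$ is anti-invariant, only odd $m$ contribute. So $\varpi:=\int_{\gamma_0}\tOmega_q$ is an odd power series in $r$. By Lemmas \ref{lem:Inhom} and \ref{lem:Cycles},
$$
\cL\varpi=\frac1{32\pi^4}\cdot\frac{45}{16}\cdot\frac{4\pi^2}3\,r=\frac{15}{128\pi^2}\,r .
$$
The exponents of $\cL$ at $q=0$ all vanish, so $\cL$ is injective on odd power series in $r$. By \eqref{eqn:W}, $\varpi=W/(16\pi^2)$.

The periods of $\tOmega_q$ therefore form the space $(\Lambda\otimes\bQ)\oplus\bQ\,\pi^{-2}W$. This equals $(\Lambda\oplus\bZ\varpi_A)\otimes\bQ=\Lambda^{\op}\otimes\bQ$ by the proof of Theorem \ref{thm:Lattice}. Its complex span has dimension $5$ and is annihilated by $(2\theta-1)\cL$.
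\end{proof}

\section{Integral cycles and periods for general branes}\label{sect:General}
In this section $(X,\Omega)$ is any Calabi-Yau $n$-fold, and $Y\subset X$ is a smooth closed subvariety of pure codimension $c\ge1$, possibly disconnected. We construct the closed geometry by deformation to the normal cone.

\subsection{The closed geometry}
Let $B:=\bC\setminus\{1\}$, with coordinate $\lambda$, and let $B^*:=B\setminus\{0\}$. Blow up $B\times X$ along $\{0\}\times Y$ and remove the strict transform of $\{0\}\times X$. Call the result $\hX$, and let $\pi:\hX\to B\times X$ be the projection. The map $\lambda:\hX\to B$ is smooth. Over $B^*$ it is the product $B^*\times X$, and its fiber over $0$ is the normal bundle $N$ of $Y$. The strict transform of $B\times Y$ is a copy of $B\times Y$, which meets $N$ transversally in the zero section. Define
$$
\hOmega:=\frac{d\lambda}{\lambda^c(1-\lambda)}\wedge\Omega .
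$$

\begin{lemma}
The form $\hOmega$ is regular and nowhere vanishing on $\hX$.
\end{lemma}

\begin{proof}
This is clear over $B^*$. Choose local coordinates $x_1,\dots,x_n$ on $X$ with $Y=\{x_1=\dots=x_c=0\}$. Then $\hX$ has coordinates $\lambda,y_1,\dots,y_c,x_{c+1},\dots,x_n$, where $x_i=\lambda y_i$. In these coordinates $d\lambda\wedge\Omega$ is $\lambda^c$ times a nowhere vanishing form.
\end{proof}

The factor $1-\lambda$ is what gives $\hOmega$ a non-zero residue at $\lambda=0$ when $c>1$.

\subsection{Open/closed correspondence of cycles and periods}

\begin{theorem}\label{thm:General}
There is an exact sequence of integral mixed Hodge structures
\begin{equation}\label{eqn:SES}
0\longrightarrow H_n(X,Y;\bZ)(1)\xrightarrow{\ \iota\ }H_{n+1}(\hX;\bZ)\xrightarrow{\ \pi_*\ }H_{n+1}(B\times X;\bZ)\longrightarrow0,
\end{equation}
split as a sequence of abelian groups, such that
$$
\int_\Gamma\Omega=\frac1{2\pi\ii}\int_{\iota(\Gamma)}\hOmega\qquad\text{for all }\Gamma\in H_n(X,Y;\bZ).
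$$
Every integral period of $\hOmega$ is attained on the image of $\iota$.
\end{theorem}

\begin{proof}
The map of pairs $(B\times Y,B^*\times Y)\to(\hX,B^*\times X)$ induces an isomorphism on homology. Indeed, under the Thom isomorphisms it becomes the map $H_{*-2}(Y)\to H_{*-2}(N)$ induced by the zero section. Let $T$ be the double mapping cylinder of
$$
B^*\times X\longleftarrow B^*\times Y\longrightarrow B\times Y .
$$
It follows that the natural map $T\to\hX$ is an isomorphism on integral homology.

The cone of $T\to B\times X$ has the homology of the product of pairs $(B,B^*)\times(X,Y)$. The homology of $(B,B^*)$ is $\bZ(1)$ in degree $2$, generated by a small disk $D$ around $0$. By the K\"unneth formula we get a long exact sequence
$$
\cdots\to H_{m+1}(B\times X)\to H_{m-1}(X,Y)(1)\xrightarrow{\ \iota\ }H_m(\hX)\xrightarrow{\ \pi_*\ }H_m(B\times X)\to\cdots .
$$
It comes from a diagram of algebraic varieties, so it is a sequence of mixed Hodge structures \cite[Section 8.3]{Deligne}.

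Let $S\subset B^*$ be a small circle around $1$. The inclusion $S\times X\to B\times X$ is a homotopy equivalence, and it lifts to $\hX$. So $\pi_*$ is split surjective in every degree. This gives \eqref{eqn:SES} and
$$
H_{n+1}(\hX;\bZ)=\iota\big(H_n(X,Y;\bZ)\big)\oplus H_{n+1}(S\times X;\bZ).
$$

The map $\iota$ is a boundary map, so $\iota(\Gamma)=\partial D\times\Gamma+D\times\partial\Gamma$. The second chain lies in $B\times Y$, which has dimension at most $n$, so $\hOmega$ vanishes on it. The form $d\lambda/(\lambda^c(1-\lambda))$ has residue $1$ at $0$. Hence $\int_{\iota(\Gamma)}\hOmega=2\pi\ii\int_\Gamma\Omega$.

Finally, $H_{n+1}(S\times X;\bZ)$ is generated by cycles contained in a fiber $\{\lambda\}\times X$ and by cycles $S\times\gamma$ with $\gamma\in H_n(X;\bZ)$. The former have period zero. The latter have period $-2\pi\ii\int_\gamma\Omega$, which is the period over $\iota(-\gamma)$.
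\end{proof}

\begin{remark}
For a smooth projective family of pairs $(X,Y)$, the varieties $\hX$ form a smooth family with a relative normal crossing compactification. Then \eqref{eqn:SES} is an exact sequence of integral VMHS, and the Picard-Fuchs system of $(\hX,\hOmega)$ is exactly the extended Picard-Fuchs system of $(X,Y,\Omega)$. For example, let $n=3$ and let $Y$ be the disjoint union of two homologous smooth connected curves. Then the integral periods of $(2\pi\ii)^{-1}\hOmega$ are generated by the periods of $X$ and the domain wall tension between the two curves.
\end{remark}

\end{document}
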